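# Rates of neutrino conversion in hot and dense QED plasma to order α

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the complete $O(\alpha)$ correction to the rates of neutrino conversion ($\nu\to\nu'$), $\nu\bar\nu'$ annihilation and their inverse processes in a plasma of massless electrons and photons. The temperature, the electron chemical potential and the neutrino distribution are arbitrary. Complete rates at this order have so far been available only at zero chemical potential. The missing ingredient is the two-loop vector–axial-vector spectral function. We obtain it, together with the transverse and longitudinal ones, as one finite double integral of elementary functions, valid for timelike and spacelike momenta. For a degenerate plasma, the two-loop corrections to the differential rate and to the damping rate are given in closed form. The new spectral function satisfies the Gross–Llewellyn Smith sum rule, including its $O(\alpha)$ term.

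## I. Introduction

Neutrinos in a supernova core exchange energy with an electron gas that is both hot and dense. Three response functions govern this exchange: transverse, longitudinal, and vector–axial-vector ($VA$) interference. The last one vanishes at zero chemical potential $\mu$. For $\mu\neq0$, it makes the rates of neutrinos and antineutrinos differ.

Asida, Niégawa, Ozaki and Kubota [1] computed the three functions at one loop. They added the coherent processes, in which a resummed photon connects two electron loops. For hard momenta this addition is of relative order $\alpha$. The two-loop diagrams, which are of the same order, were not included.

Jackson and Laine [2,3] completed the $O(\alpha)$ rates at $\mu=0$, using the two-loop vector spectral functions of [4]. These functions have been extended to $\mu\ne0$ in terms of numerically evaluated master integrals [5,6], and their soft limit is known analytically [7,8]. A general numerical algorithm for such corrections also exists [9]. To our knowledge, however, the $VA$ function has not been computed at two loops, and without it the $O(\alpha)$ rate in a dense plasma is incomplete.

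In this paper we compute all three functions at once. In Sec. II we present the reaction-rate formula. In Sec. III we evaluate it for a degenerate plasma and test it against known results. Section IV contains discussions. The two-loop formula is derived in Appendices A and B, where we follow [4,10] in using signed energies and a photon-mass regulator. Limiting cases are worked out in Appendix C.

## II. Reaction-rate formula

### A. Neutrino-conversion and neutrino-production processes

As in [1], the plasma is in equilibrium and at rest, the electron and neutrino masses are neglected, and the ions only neutralize the charge. We take

$$
{\cal L}_{\rm eff}=-2\sqrt2\,G\,(\bar\nu'_L\gamma_\mu\nu_L)\,(g_L\bar e_L\gamma^\mu e_L+g_R\bar e_R\gamma^\mu e_R)+{\rm h.c.}
\tag{1}
$$

The case of [1] is $g_R=0$, $g_L=|U^*_{e\nu}U_{e\nu'}|$. Flavor-diagonal scattering is covered by setting $\nu'=\nu$ and omitting "h.c." The real couplings $g_{L,R}$ are renormalized at a scale $\mu_r$ and contain the short-distance corrections [11].

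Let $K=(k,{\bf k})$ be the momentum of $\nu$, and $Q=(q_0,{\bf q})$ the momentum given to the plasma. We define

$$
a=\frac{q_0+q}{2},\qquad b=\frac{q_0-q}{2},\qquad \chi(x)=\theta(x-b)\theta(a-x)-\theta(-Q^2),
$$

so that $Q^2=4ab$. For helicity $\lambda=\pm1,0$, we introduce quadratic forms in a pair $W=(U,V)$:

$$
F_+=U^2,\qquad F_-=V^2,\qquad F_0=2UV .
\tag{2}
$$

$F_\lambda(x)$ denotes the value at $W(x)=(x-b,\,a-x)/q$. $F_\lambda(x,y)$ denotes the associated symmetric bilinear form on $W(x)$ and $W(y)$.

We write the photon-irreducible retarded correlator of $\bar e_L\gamma^\mu e_L$ as $-2Q^2\sum_\lambda\Pi_\lambda{\cal P}_\lambda^{\mu\nu}$. The helicity projectors ${\cal P}_\lambda^{\mu\nu}$ sum to $g^{\mu\nu}-Q^\mu Q^\nu/Q^2$. The $VA$ function is $\Pi_+-\Pi_-$.

Contraction with the neutrino tensor built from $K$ and $\bar K=Q-K$ gives $4Q^4\sum_\lambda F_\lambda(k)\Pi_\lambda$. The phase space of the second neutrino is $q\,dq\,dq_0/(8\pi^2k)$ on the support of $\chi(k)$. The golden rule then yields

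$$
\frac{d\Gamma_d}{dq_0}=\frac{4G^2}{\pi^2k^2}\,[1+n_B(q_0)]\int_0^\infty dq\,q\,\chi(k)\,(1-\bar f)\,Q^4\sum_\lambda F_\lambda(k)\,{\rm Im}\,{\cal G}_\lambda .
\tag{3}
$$

Here $n_B(x)=1/(e^{x/T}-1)$, and ${\cal G}_\lambda$ is the full correlator of the electron current in (1). The function $\bar f$ is the average of $f_{\nu'}(K-Q)$ over the azimuth about ${\bf k}$. As in [1], $f_{\nu'}$ is the occupation number $N_{\nu'}$ at positive energy and $1-N_{\bar\nu'}$ at negative energy.

Spacelike $Q$ describes conversion, and timelike $Q$ describes annihilation. The production rate follows from $(1+n_B)(1-\bar f)\to n_B\bar f$. Antineutrino rates follow from $g_L\leftrightarrow g_R$ and $N_{\nu'}\leftrightarrow N_{\bar\nu'}$.

### B. One-loop and coherent contributions

The right-handed current has the correlator $\Pi_{-\lambda}$. Irreducible diagrams with two electron loops start at $O(\alpha^2)$. Summing the photon chain therefore gives

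$$
{\cal G}_\lambda=g_L^2\Pi_\lambda+g_R^2\Pi_{-\lambda}-\frac{2e^2(g_L\Pi_\lambda+g_R\Pi_{-\lambda})^2}{1+2e^2(\Pi_\lambda+\Pi_{-\lambda})}.
\tag{4}
$$

With $\epsilon$ the sign function, we put

$$
\phi(x)=\tfrac12\tanh\frac{x-\mu}{2T},\quad \phi_T=\phi-\tfrac12\epsilon,\quad B=\tfrac12+n_B,\quad \Phi(y)=\phi(y)-\phi(y-q_0).
$$

$\bar\phi_T$ is $\phi_T$ with $\mu\to-\mu$. The one-loop correlator is

$$
\Pi^{(0)}_\lambda=\frac{\ln(-\mu_r^2/Q^2)+5/3}{48\pi^2}-\int\frac{dx\,\ell(x)}{16\pi^2q}\left[\phi_T(x)F_\lambda(x)+\bar\phi_T(x)F_{-\lambda}(x)\right]+c_\lambda\tau_F ,
\tag{5}
$$

where

$$
\ell(x)=\ln\left|\frac{b(x-a)}{a(x-b)}\right|-i\pi\chi(x),\quad \tau_F=\frac{T^2}{24}+\frac{\mu^2}{8\pi^2},\quad c_0=\frac1{q^2},\quad c_\pm=-\frac1{Q^2}-\frac1{2q^2}.
$$

Unmarked energy integrals run over the real axis. The spectral function $\rho_\lambda={\rm Im}\,\Pi_\lambda$ at this order is

$$
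\rho_\lambda^{(0)}=\frac1{16\pi q}\int dy\,\chi(y)\Phi(y)F_\lambda(y).
$$

Equations (3)–(5) are the approximation of [1] in a helicity basis. To complete the order $\alpha$, one must add $g_L^2\rho^{(1)}_\lambda+g_R^2\rho^{(1)}_{-\lambda}$ to ${\rm Im}\,{\cal G}_\lambda$, where $\rho^{(1)}_\lambda$ is the two-loop spectral function.

### C. Two-loop contribution

Our main result is the following. For all $T$, $\mu$ and $Q^2\neq0$,

$$
\boxed{\ \rho^{(1)}_\lambda=\frac{\alpha}{32\pi^2q}\,\big[X_\lambda(\mu)+X_{-\lambda}(-\mu)\big]\ }
\tag{6}
$$

With $F=F_\lambda$, $x=y-\omega$ and $M^2=\pi^2T^2+\mu^2$,

$$
X_\lambda={\rm P}\!\!\int d\omega\int dy\,\Phi(y)\,[\phi(x)+B(\omega)]\,{\cal R}+\int dy\,\chi(y)\Phi(y)\,{\cal V}-\frac{2qM^2}{Q^2}\Phi(a)F(a).
\tag{7}
$$

The symbol P denotes the principal value at $\omega=0$. The first kernel is

$$
{\cal R}=\frac{F(y)}{\omega}\left[\Big(1+\frac{x^2}{y^2}\Big)\Lambda+\Omega\right]-\frac{F(0)}{y}\,S ,
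\tag{8}
$$

where

$$
\begin{aligned}
\Lambda&=\eta\ln\Big|\frac x\omega\Big|+v_a\ln\Big|1-\frac ya\Big|-v_b\ln\Big|1-\frac yb\Big|,\\
\Omega&=\chi(\omega)\ln\frac{\omega^2}{|ab|}+(v_a+v_b)\ln\Big|\frac ab\Big|,\\
S&=\frac{\eta(xq_0-2ab)-(v_a+v_b)xq+2[\chi(\omega)-\chi(y)]\,\omega(q_0-y)}{2ab}+\frac{2\omega}{y}\chi(y),\\
\eta&=\chi(y)+\chi(\omega)-\chi(x),\\
v_c&=\tfrac12[\epsilon(x-c)+\epsilon(\omega-c)-\epsilon(y-c)+\epsilon(c)]\qquad(c=a,b).
\end{aligned}
$$

The second kernel is

$$
\begin{aligned}
{\cal V}={}&2F(y)\,{\rm P}\!\!\int dx\,\frac{\phi(x)}{\omega}\ln\frac{|(x-a)(x-b)|}{x^2}\\
&+\int dx\,\phi_T(x)\left[\frac{2(x+y)F(y)}{y^2}\ln\Big|\frac x\omega\Big|+\frac{F(x)-F(y)}{\omega}\ln\frac{|(x-a)(x-b)|}{\omega^2}\right]\\
&-\Big[F(y,0)+\tfrac12F(0)\Big]\ln\frac{y^2}{|ab|}+Y_\lambda\big(t,W(y)\big)+M^2\Big[h(y)+\frac{\lambda^2}{Q^2}\Big],
\end{aligned}
\tag{9}
$$

where

$$
h(y)=F(0)\Big(\frac1{y^2}-\frac{2q_0}{yQ^2}\Big),\qquad t=\frac1q\int dx\,\big[\phi_T(x)W(x)+\bar\phi_T(x)W(q_0-x)\big]\,{\rm Re}\,\ell(x).
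$$

$Y_\lambda(\cdot,\cdot)$ is the symmetric bilinear form of

$$
Y_+=U(U+V),\qquad Y_-=V(U+V),\qquad Y_0=U^2+V^2 .
$$

No regulator remains in (6)–(9). The apparent poles of ${\cal R}$ at $y=0$ cancel. Near the light cone, $\rho^{(1)}_\lambda$ grows at most as $1/Q^2$ times logarithms, which the factor $Q^4$ in (3) makes integrable.

## III. Analytic evaluation

### A. Differential reaction rates

Consider conversion in a degenerate plasma, with $|q_0|<q\ll\mu$ and $T\ll\mu$. Let $\xi=q_0/q$ and $L_\xi=\ln[(1+\xi)/(1-\xi)]$. Up to terms of order $\mu^0$ times logarithms, Appendix C gives

$$
\rho_\pm=-\frac{\xi}{16\pi}\left[\frac{\mu^2}{q^2}(1+\delta_T)\pm\frac\mu q(1+\delta_{VA})\right],\qquad \rho_0=\frac{\xi\mu^2}{8\pi q^2}(1+\delta_L),
\tag{10}
$$

with

$$
\delta_T=-\frac{\alpha}{\pi}\frac1{1-\xi^2},\qquad \delta_L=-\frac\alpha\pi(2-\xi L_\xi),\qquad \delta_{VA}=\frac\alpha\pi\left(2-\xi L_\xi-\frac1{1-\xi^2}\right).
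\tag{11}
$$

The corrections $\delta_T$ and $\delta_L$ agree with the imaginary part of the two-loop hard thermal loop [8]. The correction $\delta_{VA}$ is new, and it equals $\delta_T-\delta_L$.

### B. Decay rate

Take $T=0$, $k\ll\mu$ and no background neutrinos. We insert (10) into the first two terms of (4) and integrate (3) over $0<q<2k/(1+\xi)$ at fixed $\xi$:

$$
\begin{aligned}
\Gamma_d^{\rm irr}=\frac{2G^2k^3}{15\pi^3}\int_0^1d\xi\,\frac{\xi(1-\xi)^2}{(1+\xi)^3}\Big\{&(g_L^2+g_R^2)\mu^2\big[(16+5\xi+\xi^2)(1+\delta_T)+2(1+\xi)(4+\xi)(1+\delta_L)\big]\\
&+4(g_L^2-g_R^2)\mu k\,\frac{6+\xi}{1+\xi}(1+\delta_{VA})\Big\}.
\end{aligned}
$$

The result is

$$
\Gamma_d^{\rm irr}=\frac{2G^2k^3}{15\pi^3}\left[(g_L^2+g_R^2)\mu^2\Big(1-C_1\frac\alpha\pi\Big)+\frac23(g_L^2-g_R^2)\mu k\Big(1+C_2\frac\alpha\pi\Big)\right],
\tag{12}
$$

$$
C_1=\frac{16\pi^2}{3}-\frac{205}4\simeq1.39,\qquad C_2=\frac{17\pi^2}2-\frac{4001}{48}\simeq0.54 .
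$$

The two-loop diagrams thus lower the leading term by 0.32% and raise the $\nu$–$\bar\nu$ difference by 0.12%. The coherent contribution, which is the last term of (4), must be added to (12).

### C. Comparison with known results

None of the following results enters the derivation of (6). The calculations are in Appendix C.

- **Vacuum.** Equation (6) gives the factor $1+3\alpha/4\pi$ of [12].
- **Light cone.** For arbitrary $T$ and $\mu$, it reproduces the logarithm in Eq. (16) of [5].
- **$VA$ channel.** The plasma can be viewed as a target for deep inelastic scattering [13]. At $T=0$ and fixed $Q^2\to-\infty$, with $p=-b$, we find

$$
-16\pi\int_0^\mu dp\,p\,q\,(\rho_+-\rho_-)=\frac{\mu^3}6\Big(1-\frac{9\alpha}{4\pi}\Big).
\tag{13}
$$

The Gross–Llewellyn Smith sum rule, with its first correction [14], requires the left side of (13) to be $\tfrac12\pi^2n_e(1-3\alpha/4\pi)$. The density of the interacting gas is $n_e=(\mu^3/3\pi^2)(1-3\alpha/2\pi)$ [15]. The two expressions agree to $O(\alpha)$.

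## IV. Discussions

Equations (3)–(9) contain every QED contribution of relative order $\alpha$. They complete the formula of [1] and extend the accuracy of [2,3] to arbitrary electron density. The $VA$ function is new. For the two parity-even functions, (6) replaces the sum of master integrals in [4–6] by one explicit expression.

The photon-irreducible correlator involves only one chirality. Equation (6) therefore also holds when the two chiralities have different chemical potentials. After $\alpha\to C_F\alpha_s$ and multiplication by $N_c$, it applies to neutral-current scattering in unpaired massless quark matter, where the correction is much larger.

The calculation is at fixed order and neglects $m_e$. It does not resolve the strip $|Q^2|\lesssim e^2M^2$ at hard $q$, where further resummation is needed [5] and where (3) is suppressed by $Q^4$. If $k$ itself is soft, the coherent term is of relative order one, and the two-loop hard thermal loop [8] should be used inside it. We have not evaluated (7) numerically.

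## Appendix A: Reduction of the two-loop diagrams

Let $\int_P=T\sum_{p_0}\int d^3p/(2\pi)^3$, with $p_0=i(2n+1)\pi T+\mu$. For an electron momentum $P$, define

$$
P'=Q-P,\quad D=P^2,\quad D'=P'^2,\quad E=D+D',\quad R=-(P-\bar K)^2 .
$$

Since $K^2=\bar K^2=0$, we have $r\equiv2\bar K\cdot P=R+D$ and $r'\equiv2K\cdot P'=R+D'$.

We give the photon a mass $\kappa$, and put $d_0=(P_1-P_2)^2$ and $d=d_0-\kappa^2$. The *mirror* of a term is obtained by exchanging primed and unprimed quantities. On helicity components this amounts to $\mu\to-\mu$, $\lambda\to-\lambda$.

In Feynman gauge, the one-loop, vertex and self-energy diagrams give

$$
Q^4\sum_\lambda F_\lambda(k)\Pi_\lambda=\int_P\frac{rr'}{DD'}-2e^2\int_{P_1}\int_{P_2}{\cal I},
$$

$$
{\cal I}=\frac{Z}{D_1D_1'D_2D_2'd}+\left\{\frac{r_2'\,[(D_1-d_0)r_2/D_2+r_2-r_1]}{D_1D_2D_2'd}+{\rm mirror}\right\}.
\tag{A1}
$$

Here $2Z$ is the Dirac trace of the slashed vectors $\bar K,P_2,P_1',K,P_2',P_1$. It equals

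$$
\begin{aligned}
2Z={}&Q^2\big[d_0^2+2d_0(R_1+R_2)+R_1^2+R_2^2\big]-2d_0R_1R_2\\
&-(R_1-R_2)(R_1E_2-R_2E_1)-d_0(R_1E_2+R_2E_1)\\
&-(R_1+R_2+d_0)(D_1D_2'+D_2D_1')+2R_1D_2D_2'+2R_2D_1D_1' .
\end{aligned}
$$

We relabel $1\leftrightarrow2$ where convenient, and drop terms with no cut in $q_0$. The term proportional to $R_1-R_2$ cancels against the self-energy diagrams. Apart from terms with an explicit factor $\kappa^2$, which are treated in Appendix B, what remains is

$$
{\cal I}\simeq\frac{Q^2R_1^2}{D_1D_1'D_2D_2'd}+\frac{Q^2(d_0/2+2R_1)-R_1R_2-R_2E_1}{D_1D_1'D_2D_2'}+\left\{\frac{r_2r_2'}{D_2^2D_2'}\Big(\frac1d-\frac1{D_1}\Big)+{\rm mirror}\right\}.
\tag{A2}
$$

Averaging over the azimuth about ${\bf q}$ gives

$$
\langle R\rangle=Q^2\,W(k)\cdot W_P,\qquad \langle R^2\rangle=Q^4\sum_\lambda F_\lambda(k)F_\lambda(W_P)-F_0(k)DD',
$$

where $W_P=W(p_0)-[D'W(0)+DW(q_0)]/Q^2$ and the dot is the Euclidean product of pairs.

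The tadpoles are $\int_P1/D=\tau_F$ and, for the photon, $\tau_B=-T^2/12$. They obey $\tau_F-\tau_B=M^2/8\pi^2$. We also define

$$
j=(j_U,j_V)=\int_P\frac{W(p_0)}{DD'},\qquad j_0=j_U+j_V .
$$

The second term of (A2) factorizes. With $\tilde P=P-Q/2$,

$$
R=\tfrac12(Q^2-E)+(\bar K-K)\cdot\tilde P,\qquad d_0=\tfrac12(E_1+E_2-Q^2)-2\tilde P_1\cdot\tilde P_2 .
$$

The vector $\int_P\tilde P/(DD')$ is orthogonal to $Q$, so it is fixed by its time component $q(j_U-j_V)/2$. The helicity components of this term are therefore $Y_\lambda(j)-\tau_Fj_0/Q^2$.

In the last term of (A2) we use $rr'=R^2+RE+DD'$. Its components are

$$
(\tau_B-\tau_F)\Big[J_\lambda-(1-\lambda^2)\frac{j_0}{Q^2}\Big],\qquad J_\lambda=\int_P\frac{F_\lambda(p_0)\,E}{(DD')^2}.
$$

The $DD'$ part of $\langle R_1^2\rangle$ adds $-(1-\lambda^2)\tau_Bj_0/Q^2$. Altogether,

$$
\Pi^{(1)}_\lambda\simeq-2e^2\left\{Q^2{\cal K}_\lambda+Y_\lambda(j)-\big[\lambda^2\tau_F+2(1-\lambda^2)\tau_B\big]\frac{j_0}{Q^2}-\frac{M^2}{8\pi^2}J_\lambda\right\},
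\tag{A3}
$$

$$
{\cal K}_\lambda=\int_{P_1}\int_{P_2}\frac{F_\lambda(W_{P_1})}{D_1D_1'D_2D_2'd}.
$$

Only one genuine two-loop integral is left. The sum of (A3) over $\lambda$ has the coefficients of Eq. (8) of [5] in four dimensions.

We apply these four-dimensional identities only to ultraviolet-finite cuts. The sole divergent piece is the vacuum part of a subloop attached to a two-particle cut. We take that piece from the renormalized vacuum form factor.

## Appendix B: Computation of the cuts

### 1. Cutting rules

Let $x$, $y$ and $\omega=y-x$ be the signed energies of $P_1$, $P_2$ and the photon. The standard rules are as follows.

- A two-electron cut gives $(16\pi q)^{-1}\int dy\,\chi\Phi$ times the real part of the remaining factors.
- A subloop is the sum over its lines of $-(4\pi^2)^{-1}\int dx\,x\,\phi(x)\langle\cdots\rangle$. The line is put on shell with energy $x$ and averaged over directions. For a photon line, $\phi\to B$.
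- The cut through $D_1$, $d$ and $D_2'$ has the measure

$$
-\pi\int\frac{d^4P_1\,d^4P_2}{(2\pi)^6}\,N\,\epsilon(x)\delta(D_1)\,\epsilon(\omega)\delta(d)\,\epsilon(q_0-y)\delta(D_2'),\qquad N=\Phi(y)[\phi(x)+B(\omega)].
$$

For $\kappa^2<|Q^2|$, the five lines cannot all be on shell, so uncut propagators are principal values.

Every term occurs together with its mirror. We record one of each pair, in the normalization of $X_\lambda$, and may replace any term by its mirror. In particular, $N$ and $\omega$ are invariant under

$$
(x,y,\mu)\to(q_0-y,\;q_0-x,\;-\mu).
\tag{B1}
$$

### 2. Three-particle cut

Put $s=D_1'$, $z=\omega Q^2-ys$ and $l=|{\bf q}-{\bf p}_1|$. Trading the direction of ${\bf p}_1$ for $s$ gives a factor $1/(4|x|q)$. The photon phase space is $d\omega/(16\pi^2l)$. Its azimuthal average gives $\langle1/D_2\rangle=\epsilon(x\omega)\,l/|z|$. The contribution of ${\cal K}_\lambda$ to $X_\lambda$ is then

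$$
\int dx\,dy\,N\int ds\,\frac{\epsilon(s-s_a)-\epsilon(s-s_b)}2\,\frac{\epsilon(s-s_0)-\epsilon(s-s_c)}2\,\epsilon(x\omega z)\,\frac{Q^2F(W_{P_1})}{sz}.
\tag{B2}
$$

The two step factors restrict the polar angles of the electron and the photon to their physical ranges. By partial fractions, the last factor is $dH/ds$, with

$$
H=\frac{F(x)}\omega\ln|s|-\frac{x^2F(y)}{y^2\omega}\ln|z|-\frac{F(0)\,s}{yQ^2}.
$$

The sign factors jump at five points:

| point | $s$ | $z$ |
|---|---|---|
| $a$ | $4a(b-x)$ | $4ax(y-b)$ |
| $b$ | $4b(a-x)$ | $4bx(y-a)$ |
| $0$ | $\kappa^2(q_0-x)/\omega$ | $\omega Q^2$ |
| $c$ | $4\omega(q_0-y)$ | $4\omega(y-a)(y-b)$ |
| $p$ | $\omega Q^2/y$ | $z_p$ |

The last point is the collinear pole $z=0$. Near it, the photon mass replaces $|z|$ by

$$
\big[z^2+4\kappa^2Q^2(y-b)(a-y)\,x/y\big]^{1/2},
$$

and the average vanishes where the radicand is negative. Hence $H$ is to be evaluated there with $z_p^2=\kappa^2|Q^2(y-a)(y-b)x/y|$.

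We compute the jumps with the identity $\epsilon(u)\epsilon(v)\epsilon(u+v)=\epsilon(u)+\epsilon(v)-\epsilon(u+v)$. The $s$ integral becomes

$$
\frac{v_a+v_b}{2}(H_a-H_b)-\frac\eta2(H_a+H_b)-\chi(x)H_0+[\chi(\omega)-\chi(y)]H_c+2\chi(y)H_p .
$$

Substitution from the table gives three coefficients.

- That of $-F(0)/y$ is $S$.
- That of $x^2F(y)/(y^2\omega)$ is $\Lambda'=\Lambda+\chi(y)\ln|4y\omega^2/(\kappa^2x)|$.
- That of $F(x)/\omega$ is $\bar\Lambda'+\Omega-\chi(y)\ln|y^2/ab|-\chi(x)\ln|(q_0-x)^2/ab|$, where $\bar\Lambda'$ is the image of $\Lambda'$ under (B1).

In the third coefficient we apply (B1) to every term except the explicit $\chi(y)$ term. Since $\Omega$ is invariant, (B2) becomes

$$
\int dx\,dy\,N\,[{\cal R}-\chi(y)\,C],
\tag{B3}
$$

$$
C=\frac{F(x)+F(y)}\omega\ln\frac{y^2}{|ab|}-\frac{(x^2+y^2)F(y)}{y^2\omega}\ln\left|\frac{4y\omega^2}{\kappa^2x}\right| .
$$

### 3. Two-particle cuts

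After relabeling, the two such cuts of ${\cal K}_\lambda$ combine into the cut $D_2=D_2'=0$ with numerator $F(W_{P_1})+F(y)$. We list the coefficients of $\int dy\,\chi\Phi\int dx$.

*Electron line on shell.* The azimuthal average is $\langle1/d\rangle=-\epsilon(xy)\,q/|z|$. It is regulated by the same radicand as before. Indeed, in both cases the radicand is proportional to the Gram determinant of ${\bf q},{\bf p}_1,{\bf p}_2$ at $D_1=D_2=D_2'=d=0$.

The $s$ integral of $F(W_{P_1})$ gives $H_a+H_b-2H_p$. For a unit numerator, $H$ is replaced by $\omega^{-1}\ln|s/z|$. The total is

$$
\phi(x)\,[\,C+C'-2x\,h(y)\,],
\tag{B4}
$$

$$
C'=\frac{F(x)+F(y)}\omega\ln\frac{|(x-a)(x-b)|}{\omega^2}-\frac{2(x^2+y^2)F(y)}{y^2\omega}\ln\Big|\frac x\omega\Big| .
$$

*Photon line on shell.* Expanding $F(W_{P_1})$ in $D_1$ and $D_1'$, we need

$$
\Big\langle\frac1{D_1}\Big\rangle=-\frac1{4y\omega}\ln\left|\frac{4y\omega^2}{\kappa^2x}\right|,\qquad
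\Big\langle\frac{D_1'}{D_1}\Big\rangle=\frac{\omega Q^2}y\Big\langle\frac1{D_1}\Big\rangle-\frac{q_0-y}y+\frac{Q^2}{2y^2},
$$

$$
\Big\langle\frac1{D_1D_1'}\Big\rangle=-\frac1{4\omega^2Q^2}\ln\left|\frac{Q^2\omega^2}{\kappa^2xy}\right|+{\rm mirror}.
$$

With $x^2F(y)=y^2F(x)-2y\omega F(x,0)+\omega^2F(0)$, these give

$$
B(\omega)\left[\,C+2\omega\,h(y)+\frac{4\omega}{Q^2}\big(F(0)+F(0,q_0)\big)\right].
\tag{B5}
$$

*Thermal parts.* The thermal parts of the $C$ terms cancel among (B3)–(B5), and $C'$ gives the first two lines of (9). The remaining terms follow from $\int x\phi_T\,dx=-4\pi^2\tau_F$ and its bosonic analogue.

- The terms with $h(y)$ add up to $M^2h(y)$.
- For the last term of (B5), we average with the mirror and use $F(0)+2F(0,q_0)+F(q_0)=2-\lambda^2$. Together with the $j_0$ term of (A3), it gives $\lambda^2M^2/Q^2$.
- The thermal part of ${\rm Re}\,j$ is $-t/16\pi^2$. Hence $Y_\lambda(j)$ gives $Y_\lambda(t,W(y))$.
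- $J_\lambda$ is the derivative of a one-loop integral with respect to the squared electron mass $m^2$. A mass moves the end points $a,b$ by $\mp qm^2/Q^2$. This gives the last term of (7).

### 4. Vacuum subloops and removal of the regulator

Let $L=\ln(-Q^2/\kappa^2)$. The on-shell vacuum form factor with a massive photon is [16]

$$
1-\frac\alpha{4\pi}\Big(L^2-3L+\frac72+\frac{2\pi^2}3\Big).
\tag{B6}
$$

The part $L^2+2\pi^2/3$ is the vacuum value of the scalar triangle, which is ultraviolet finite. We keep it in the form (B4) and (B5), with the full $\phi$ and $B$. Its share of $C'$ is the first line of (9), and its share of $C$ is

$$
C_s=\frac{2F(y)}\omega\ln\left|\frac{\kappa^2xy}{Q^2\omega^2}\right| .
$$

Next consider the explicit $\kappa^2$ terms omitted from (A2). All but one vanish cut by cut as $\kappa\to0$. The exception is $-\kappa^2r_2r_2'/(D_1D_2^2D_2'd)$, with its mirror.

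Its Euclidean integral, ultraviolet subtracted, is $\kappa^2$ times an infrared-finite quantity, so the sum of its cuts tends to zero. Its vacuum two-particle cut is $(\alpha/2\pi)\rho^{(0)}_\lambda$, because the vacuum bubble $\int_{P_1}1/(D_1d)$ has slope $1/(32\pi^2\kappa^2)$ at $D_2=0$. That cut is already contained in (B6). The other cuts therefore contribute $-(\alpha/2\pi)\rho^{(0)}_\lambda$, which changes $7/2$ to $9/2$.

The rest of (B6) thus adds $F(y)\big[\tfrac32\ln|Q^2/\kappa^2|-\tfrac94\big]$ to ${\cal V}$. The part of (B3) not yet cancelled has the weight $[\epsilon(x)+\epsilon(\omega)]/2$. It adds

$$
-\int_0^ydx\,(C-C_s)=-F(y)\Big[\frac32\ln\frac{4y^2}{\kappa^2}-\frac94\Big]+\Big[yF'(y)-\frac{y^2}4F''\Big]\ln\frac{y^2}{|ab|}.
$$

The sum is independent of $\kappa$. It equals $-[F(y,0)+\tfrac12F(0)]\ln|y^2/ab|$, as in (9).

Finally, we took $\kappa\to0$ at fixed $\omega$, so photon momenta of order $\kappa$ must be examined separately. After integrating over the electron momenta, we expand the integrand in terms homogeneous in the photon four-momentum and $\kappa$.

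- The terms of degree $-2$ that multiply $B$ are eikonal. They cancel between real and virtual cuts for any $\kappa$.
- The terms of degree $-2$ that multiply $\phi$, and those of degree $-1$ that multiply $B\simeq T/\omega$, scale as $d\omega/\omega$. Including the measure, they are odd under reversal of the photon four-momentum, so they vanish on symmetric integration.
- All other terms are suppressed by powers of $\kappa$.

This region therefore only supplies the principal-value prescription. This completes the derivation of (6)–(9).

## Appendix C: Limiting cases

### 1. Degenerate plasma

In $X(\pm\mu)$, the weight $\Phi$ is concentrated at $y\simeq\pm\mu$, and $\int\chi\Phi\,dy=-q_0$. Write $F=f_2y^2+f_1y+f_0$.

The $f_2$ terms of ${\cal R}$ and of the integrals in (9) vanish at order $\mu^2$. This is because $2\Lambda+\Omega=O(1/y)$, and the logarithms in (9) combine into $\ln|(x-a)(x-b)/x^2|$. At the next order these terms are odd in $\mu$. They cancel in (6), since $f_2$ is the same for $\pm\lambda$.

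The $f_1$ terms give ${\cal V}=-f_1\mu\,[1+\tfrac12\ln|\mu^2/ab|]$. The value of $f_1$ for $\lambda=+$ exceeds that for $\lambda=-$ by $2/q$. Moreover,

$$
t_U+t_V=\ln\frac{\mu^2}{|ab|}+2-\xi L_\xi,\qquad t_U-t_V=\frac{2\mu}q(2-\xi L_\xi).
$$

The $M^2$ terms, with their mirror, give $2\lambda^2\mu^2/Q^2+2\lambda\mu\xi q_0/Q^2$. In the sum, $\ln|\mu^2/ab|$ cancels and (11) results.

### 2. Vacuum

We sum over $\lambda$, so that $F=1$. Then

$$
\int_0^ydx\,\frac{x^2+y^2}{y^2\omega}\Lambda=\theta(y-a)\,I(a/y)-\theta(y-b)\,I(b/y),
$$

$$
I(u)=\frac{\pi^2}3+\frac12+\ln^2\frac{1-u}u+\frac32\ln[u(1-u)].
$$

For $q\to0$, we have $\Omega=-2q/a$ and $S=xq/a^2$ on the triangle $x,\omega<a<y$. The contributions of $\Lambda$, $\Omega$, $S$ and ${\cal V}$ to $X/q$ are $3-\pi^2/3$, $-2$, $-1/4$ and $\pi^2/3$. Their sum is $3/4$, as required.

### 3. Light cone

Again take $F=1$, and let $b\to0^+$. For $b\ll|y|\ll|x|$, one has $S\simeq\epsilon(y)\,x/b$. Also, $\int dx\,x[\phi(x)-B(x)]=-M^2/2$.

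The regions $y>0$ and $y<0$ of the $S$ term each give $M^2\Phi(0)\ln(1/b)/(2b)$. The term $h(y)$ gives minus this amount. Therefore

$$
4Q^2\sum_\lambda\rho^{(1)}_\lambda\simeq\frac{\alpha M^2}{4\pi^2}\,[\Phi(0)+\Phi(q_0)]\ln\frac1{Q^2},
$$

in agreement with [5].

### 4. Sum rule

Take $T=0$, $F=F_+-F_-$, and $a\to\infty$ with $p=-b<\mu$. Let $E$ now denote the energy of the struck electron, and put $\zeta=p/E$, $\bar\zeta=1-\zeta$ and $L_E=\ln(|Q^2|/4E^2)$. Equation (7) gives

$$
X(\mu)-X(-\mu)=\int_p^\mu dE\,(I_1+I_2-I_3)+\mu^2\left[\frac1{2p}-\int_p^\mu dE\Big(\frac1{E^2}-\frac1{2pE}\Big)\right],
$$

where

$$
\begin{aligned}
I_1&=[L_E-\ln(\zeta\bar\zeta)]\Big(\ln\frac\zeta{\bar\zeta}-\frac32\Big)-\frac{L_E}2+\ln\zeta+\frac{2\pi^2}3+\frac1{2\zeta},\\
I_2&={\rm Li}_2(\zeta)-2{\rm Li}_2(\bar\zeta)-\frac{\pi^2+\ln^2\zeta}2+L_E\Big(\ln\bar\zeta+\frac12\Big)+\frac{2\ln\zeta}\zeta+\frac{\bar\zeta}\zeta\big[\ln(\zeta\bar\zeta)+3-L_E\big],\\
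I_3&=2\,{\rm P}\!\!\int_0^\mu dx\left[\frac{1}{x-E}\ln\frac{a|x-p|}{x^2}-\frac{x+E}{E^2}\ln\frac x{|x-E|}\right].
\end{aligned}
$$

We apply $\int_0^\mu p\,dp$ at fixed $Q^2=-4ap$. The terms $I_1+I_2$ give $-\tfrac12(L_\mu+1)\mu^3$. The term $-I_3$ gives $(\tfrac12L_\mu+\tfrac34)\mu^3$, and the last bracket gives $\tfrac12\mu^3$. The logarithms cancel, and the total $\tfrac34\mu^3$ yields (13).
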